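\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Cyclic Vectors and Flat Coframings\\ with a Prescribed Exterior Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a closed, real-analytic, $\bbR^3$-valued $2$-form on a
$3$-manifold, of rank at least $2$ at a point $p$. Bryant and Clelland proved
that, near $p$, it is the exterior derivative of an orthonormal coframing of a
flat metric, and that the general such coframing depends on three functions of
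two variables. We give a short proof of both assertions. The Cartan--K\"ahler
theorem and the computer-assisted classification of tableaux are replaced by the
Cauchy--Kovalevskaya theorem and a few lines of vector algebra, in a basis
generated by a cyclic vector of the connection form. The same algebra shows that
the characteristic cubic is always a product of linear factors.
\end{abstract}

\section{Introduction}

\subsection{The problem}
Let $M$ be a $3$-manifold, $p$ a point of $M$, and $\Omega$ a closed $2$-form on
$M$ with values in $\bbR^3$. By a \emph{solution} we mean a coframing
$\omega=(\omega^1,\omega^2,\omega^3)$, defined near $p$, such that
\[
\dd\omega=\Omega\qquad\text{and}\qquad
g=(\omega^1)^2+(\omega^2)^2+(\omega^3)^2\ \text{ is flat}.
\]
The question comes from the study of dislocations in elastic bodies;
see~\cite{Acharya} for the mechanical background. We call $\Omega$
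\emph{nonsingular at $p$} if no nonzero $X\in T_pM$ satisfies
$\Omega_p(X,\cdot)=0$. The main theorem of Bryant and Clelland
\cite[Theorem~3.1]{BC} says that, if $\Omega$ is real-analytic and nonsingular
at $p$, then solutions exist and depend, in Cartan's sense, on three functions
of two variables. The purpose of this note is to prove that theorem by
elementary means.

\subsection{Initial discussion}
The proof in \cite{BC}, which is the only earlier one we know of, writes
$\omega$ as a field of rotations applied to the differential of an immersion.
This turns the problem into an exterior differential system on a $9$-manifold.
Each integral element has a tableau, determined by a $3$-by-$3$ matrix $Q$. The
non-involutive tableaux are classified up to orthogonal conjugation of $Q$ by
two calculations assisted by MAPLE \cite[Proposition~2.5]{BC}. A further
calculation shows that they can be avoided when $\Omega_p$ has rank $2$, and
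then the Cartan--K\"ahler theorem is applied.

We keep the first step, the representation of $\omega$. It leads to nine
first-order equations for six functions. Six of the equations involve
derivatives in the third coordinate direction, and the whole difficulty is to
arrange that they can be solved for those derivatives.

\subsection{A cyclic vector}
Our observation is that this becomes easy in a basis of the form $X$, $QX$,
$Q^2X$. The relevant $6$-by-$6$ matrix is then visibly invertible
(Lemma~\ref{lem:inv}), and one explicit formula supplies such a basis in ranks
$2$ and $3$ alike (Lemma~\ref{lem:cyclic}). The theorem follows in
Section~\ref{sec:main}, with the free functions appearing as Cauchy data.

Section~\ref{sec:char} is not needed for the proof. It shows that the solutions
we count are exactly those counted in \cite{BC}, and it corrects a statement
about the characteristic variety made in the abstract of that paper.

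\subsection{Background}
Apart from the local isometry of a flat metric with Euclidean space, we use only
the Cauchy--Kovalevskaya theorem \cite[Chapter~III, \S2]{BCGGG}, in the
following form. \emph{Let $h_0$ be an analytic $\bbR^m$-valued germ at
$0\in\bbR^n$, and let $\Phi$ be an $\bbR^m$-valued function that is analytic
near $(0,0,h_0(0),\partial_yh_0(0))$. Then exactly one analytic germ $h(y,t)$ at
the origin satisfies}
\[
\partial_th=\Phi(y,t,h,\partial_yh),\qquad h(y,0)=h_0(y).
\]
The device of solving successive Cauchy problems, and recovering the remaining
equations by exterior differentiation, is classical: it underlies the proof of
the Cartan--K\"ahler theorem. Here it takes only a few lines, and we carry it
out in full. No result of \cite{BC} is used in the proof.

\section{Analysis of the equations}

\subsection{Notation}
Throughout, `analytic' means real-analytic, $\Omega$ is analytic, and maps and
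forms on $M$ are germs at $p$. Put $T=T_pM$. For $r\in\bbR^3$, let $\hat r$ be
the skew-symmetric matrix with $\hat r s=r\times s$. Given $p$-centered
coordinates $(y^1,y^2,y^3)$, we write $f_i=\partial f/\partial y^i$ for a map
$f$, and $\Omega_{ij}=\Omega(\partial/\partial y^i,\partial/\partial y^j)$ for a
$2$-form.

\subsection{Formulation as a first-order system}
To an analytic map $f=(\theta,x)$ with values in $\bbR^3\oplus\bbR^3$, associate
the $\bbR^3$-valued $1$-form
\[
\omega_f=e^{\hat\theta}\,\dd x .
\]
The following standard fact is also the starting point of \cite{BC}.

\begin{Proposition}\label{prop:rep}
The assignment $f\mapsto\omega_f$ is a bijection from the analytic germs with
$f(p)=0$ and $\dd x_p$ invertible onto the analytic germs of coframings whose
metric is flat.
\end{Proposition}

\begin{proof}
Since $e^{\hat\theta}$ is orthogonal, the metric of $\omega_f$ is
$\dd x\cdot\dd x$, which is flat. Conversely, let $\omega$ have flat metric.
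There is exactly one germ of an isometry $x$ into $\bbR^3$ with $x(p)=0$ and
$\dd x_p=\omega_p$. It is a system of normal coordinates, so it is analytic.
Then $\omega=b\,\dd x$ for a unique analytic orthogonal matrix $b$ with
$b(p)=I$, and $b=e^{\hat\theta}$ for a unique analytic $\theta$ with
$\theta(p)=0$.
\end{proof}

It remains to solve $\Theta=0$, where
\[
\Theta=\dd\omega_f-\Omega=\dd\big(e^{\hat\theta}\big)\wedge\dd x-\Omega .
\]
Note that $\dd\Theta=0$ for every $f$. By the chain rule,
\begin{equation}\label{eq:Theta}
\Theta_{ij}=B_f(f_i,f_j)-\Omega_{ij},
\end{equation}
where $B_z\colon\bbR^6\times\bbR^6\to\bbR^3$ is a skew-symmetric bilinear map
depending analytically on $z\in\bbR^6$. We need its value only at $z=0$, which
is
\begin{equation}\label{eq:B0}
B_0\big((r,s),(\tilde r,\tilde s)\big)=r\times\tilde s+s\times\tilde r .
\end{equation}

\subsection{The equations at a point}
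Put $w=\dd x_p=(\omega_f)_p$ and $\phi=\dd\theta_p$, both in $\Hom(T,\bbR^3)$.
The equation $\Theta_p=0$ reads
\begin{equation}\label{eq:point}
\phi(X)\times w(Y)+w(X)\times\phi(Y)=\Omega_p(X,Y)
\qquad\text{for all } X,Y\in T.
\end{equation}
The next lemma is the algebraic content of the fundamental lemma of Riemannian
geometry; $\phi$ is the connection form at $p$.

\begin{Lemma}\label{lem:LC}
For each isomorphism $w\colon T\to\bbR^3$, equation \eqref{eq:point} has a
unique solution $\phi$, and $\phi$ is a rational function of $w$.
\end{Lemma}

\begin{proof}
There are nine linear equations in nine unknowns. If $\phi$ solves the
homogeneous system, then $\big(\phi(X)\times w(Y)\big)\cdot w(Z)$ is symmetric
in $X,Y$ and skew in $Y,Z$. It therefore vanishes, so $\phi=0$. Now apply
Cramer's rule.
\end{proof}

\subsection{Cyclic coframes}
Call an isomorphism $w\colon T\to\bbR^3$ \emph{cyclic} if the endomorphism
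$Q=w^{-1}\phi$ of $T$ has a cyclic vector. Equivalently, $T$ has a basis
$X_1,X_2,X_3$ with
\begin{equation}\label{eq:cyclic}
\phi(X_1)=w(X_2),\qquad \phi(X_2)=w(X_3).
\end{equation}

\begin{Lemma}\label{lem:cyclic}
If $\Omega$ is nonsingular at $p$, then the cyclic isomorphisms form a dense
open subset of $\Hom(T,\bbR^3)$.
\end{Lemma}

\begin{proof}
Every scalar $2$-form on $T$ has a kernel, so the hypothesis forces
$\Omega_p\colon\Lambda^2T\to\bbR^3$ to have rank at least $2$. Choose two
bivectors whose images $e_1,e_2$ are orthonormal, and put $e_3=e_1\times e_2$.
As $\dim T=3$, these bivectors represent two distinct planes, which meet in a
line. Hence $T$ has a basis with
\[
\Omega_p(X_1,X_3)=e_1,\qquad \Omega_p(X_2,X_1)=e_2 .
\]
Adding $\alpha X_1$ to $X_2$ and $\beta X_1$ to $X_3$ preserves these equations
and subtracts $\alpha e_1+\beta e_2$ from $\Omega_p(X_3,X_2)$. So we may also
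assume that $\Omega_p(X_3,X_2)=\varepsilon e_3$ for some $\varepsilon\in\bbR$,
possibly zero. Define
\[
w(X_i)=e_i,\qquad
\phi(X_1)=e_2,\qquad\phi(X_2)=e_3,\qquad\phi(X_3)=\varepsilon e_1 .
\]
On the pairs $(X_1,X_3)$, $(X_2,X_1)$, $(X_3,X_2)$, the left side of
\eqref{eq:point} equals $e_2\times e_3$, $e_3\times e_1$,
$\varepsilon e_1\times e_2$, respectively. Thus \eqref{eq:point} holds. So does
\eqref{eq:cyclic}, and $w$ is cyclic.

For fixed $X$, the quantity $X\wedge QX\wedge Q^2X$ is a continuous rational
function of the isomorphism $w$, by Lemma~\ref{lem:LC}. This gives openness. For
$X=X_1$ it is not identically zero, which gives density.
\end{proof}

\begin{Lemma}\label{lem:inv}
If $w_1,w_2,w_3$ is a basis of $\bbR^3$, then the linear map
\[
(r,s)\longmapsto
\big(r\times w_1+s\times w_2,\ \ r\times w_2+s\times w_3\big)
\]
is an automorphism of $\bbR^6$. The same holds over $\bbC$.
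\end{Lemma}

\begin{proof}
Let $(r,s)$ be in the kernel. Dotting the first component with $w_2$ and with
$w_1$ shows that $r$ and $s$ lie in the span of $w_1,w_2$. Likewise, the second
component shows that they lie in the span of $w_2,w_3$. So both are multiples of
$w_2$. The equations now reduce to $r\times w_1=0$ and $s\times w_3=0$, whence
$r=s=0$.
\end{proof}

\section{Solvability}\label{sec:main}

We can now prove the theorem of Bryant and Clelland, with the function count in
an explicit form.

\begin{Theorem}\label{thm:main}
Let $\Omega$ be a closed, analytic, $\bbR^3$-valued $2$-form on a $3$-manifold
$M$, nonsingular at $p$. Then some neighborhood of $p$ carries an analytic
coframing $\omega$ with $\dd\omega=\Omega$ whose metric is flat.

Moreover, the general solution depends on three functions of two variables, in
the following sense. Each $w$ in the dense open set of cyclic isomorphisms is
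the value at $p$ of an analytic solution. It has a neighborhood $W$ such that
the germs of analytic solutions with $\omega_p\in W$ correspond bijectively, by
taking Cauchy data, to the pairs of analytic germs
\[
F\colon(\bbR^2,0)\to(\bbR^3,0),\qquad G\colon(\bbR,0)\to(\bbR^3,0)
\]
whose first derivatives at the origin lie in a certain nonempty open set
$N\subset\bbR^9$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:cyclic}, it suffices to prove the assertions about a given
cyclic $w$. Take a basis satisfying \eqref{eq:cyclic}, and analytic $p$-centered
coordinates with $\partial/\partial y^i=X_i$ at $p$. Put $w_i=w(X_i)$ and
$c_i=(\phi(X_i),w_i)\in\bbR^6$. Then \eqref{eq:point} says that
\begin{equation}\label{eq:c}
B_0(c_i,c_j)=\Omega_{ij}(0).
\end{equation}
Since $c_1=(w_2,w_1)$ and $c_2=(w_3,w_2)$, formula \eqref{eq:B0} and
Lemma~\ref{lem:inv} show that
\begin{equation}\label{eq:iso}
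\zeta\longmapsto\big(B_0(\zeta,c_1),\,B_0(\zeta,c_2)\big)
\quad\text{is an automorphism of }\bbR^6 .
\end{equation}
In particular, $\zeta\mapsto B_0(\zeta,c_1)$ has rank $3$. We may therefore sort
the six components of $\zeta$ into two triples, written
$\zeta=(\zeta',\zeta'')$, so that $\zeta''\mapsto B_0((0,\zeta''),c_1)$ is
invertible. We shall solve $\Theta=0$ with the data
\begin{equation}\label{eq:data}
f'(y^1,y^2,0)=F(y^1,y^2),\qquad f''(y^1,0,0)=G(y^1),
\end{equation}
whenever $J=\big(F_1(0),F_2(0),G_1(0)\big)$ lies in a small enough open
neighborhood $N\subset\bbR^9$ of $J_0=(c_1',c_2',c_1'')$.

\smallskip
\emph{Step 1: the surface $y^3=0$.} Here $f'=F$, and by \eqref{eq:Theta} the
equation $\Theta_{21}=0$ reads
\[
B_f\big((0,f_2''),f_1\big)=\Omega_{21}-B_f\big((F_2,0),f_1\big).
\]
This is a linear system for $f_2''$, invertible when $(f,f_1)$ is near
$(0,c_1)$. For $J$ near $J_0$ it thus takes the form
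$f_2''=\Phi(y^1,y^2,f'',f_1'')$ with $\Phi$ analytic. By the
Cauchy--Kovalevskaya theorem, it has a unique analytic solution equal to $G$ on
$y^2=0$. Evaluating the system at the origin shows that $f_1(0)$ and $f_2(0)$
are continuous functions of $J$ alone. By \eqref{eq:c}, they equal $c_1$ and
$c_2$ when $J=J_0$.

\smallskip
\emph{Step 2: leaving the surface.} The equations $\Theta_{31}=\Theta_{32}=0$
read
\[
B_f(f_3,f_1)=\Omega_{31},\qquad B_f(f_3,f_2)=\Omega_{32}.
\]
This is a linear system for $f_3$. By \eqref{eq:iso}, it is invertible when
$(f,f_1,f_2)$ is near $(0,c_1,c_2)$. For $J$ near $J_0$, the
Cauchy--Kovalevskaya theorem gives a unique analytic solution $f$ extending the
map found in Step~1. As before, $f_3(0)$ is a continuous function of $J$ and
equals $c_3$ when $J=J_0$. Thus $\dd x_p=w$ when $J=J_0$, and $\dd x_p$ is
invertible for all $J\in N$ if $N$ is small.

\smallskip
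\emph{Step 3: the remaining equation.} We now have
$\Theta=\Theta_{12}\,\dd y^1\wedge\dd y^2$, so $\dd\Theta=0$ says that
$\Theta_{12}$ is independent of $y^3$. By Step~1 it vanishes on $y^3=0$. Hence
$\Theta=0$, and $\omega_f$ is a solution by Proposition~\ref{prop:rep}. Linear
$F$ and $G$ with $J=J_0$ give a solution with $\omega_p=w$.

\smallskip
Conversely, every analytic solution is $\omega_f$ for a unique $f$ with
$f(p)=0$, and \eqref{eq:data} defines its data $(F,G)$. If $J\in N$, then $f$
solves the Cauchy problems of Steps~1 and~2, so it is the germ constructed
above. Finally, $J$ consists of nine entries of $\dd f_p$, so by
Lemma~\ref{lem:LC} it is a continuous function of $\omega_p$. Take $W$ to be the
preimage of $N$ under this function.
\end{proof}

\section{The characteristic variety}\label{sec:char}

Fix an isomorphism $w\colon T\to\bbR^3$, with $\phi$ and $Q$ as above, and
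complexify. A nonzero covector $\xi$ is \emph{characteristic} if some nonzero
$(r,s)\in\bbC^6$ satisfies
\begin{equation}\label{eq:char}
r\times w(X)+s\times\phi(X)=0\qquad\text{for all }X\in\ker\xi .
\end{equation}
For $\xi=\dd y^3$, this says that the system in Step~2 is singular at $p$. The
matrix called $Q$ in \cite{BC} is $\phi w^{-1}$, and the tableau considered
there consists of the matrices $\hat r+\hat s\,\phi w^{-1}$. So this notion
agrees with the one in \cite{BC} whenever that tableau has its full
dimension~$6$.

\begin{Proposition}\label{prop:char}
A covector $\xi\ne0$ is characteristic if and only if $\ker\xi$ contains a
complex eigenvector of $Q$. Consequently, the complex projective characteristic
variety is a union of at most three lines if $w$ is cyclic, and is the whole
plane otherwise.
\end{Proposition}

\begin{proof}
Put $H=\ker\xi$. If $0\neq X\in H$ and $QX=\lambda X$, then \eqref{eq:char} for
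this $X$ reads $(r+\lambda s)\times w(X)=0$, which is only two linear conditions
on $(r,s)$. A second basis vector of $H$ adds at most three more, so a nonzero
solution exists.

Suppose instead that $H$ contains no eigenvector. Choose $0\ne X_1\in H$ with
$\xi(QX_1)=0$, and put $X_2=QX_1$ and $X_3=QX_2$. Then $X_1,X_2$ is a basis of
$H$. Also $X_3\notin H$, since an invariant plane would contain an eigenvector.
Lemma~\ref{lem:inv}, with $w_i=w(X_i)$, shows that $\xi$ is not characteristic.

Finally, $Q$ has a cyclic vector exactly when all of its complex eigenspaces are
lines, and an eigenspace of higher dimension meets every plane $H$
nontrivially.
\end{proof}

\begin{Remark}
In \cite[Section~2.4]{BC}, an admissible integral element is Cartan-regular
exactly when \eqref{eq:char} has rank $6$ for some real $\xi$. By
Proposition~\ref{prop:char}, this means that $w$ is cyclic. Thus
Theorem~\ref{thm:main} covers every solution to which the count in \cite{BC}
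applies, and $G$ and $F$ realize the Cartan characters $s_1=3$ and $s_2=3$.
\end{Remark}

\begin{Remark}
The abstract of \cite{BC} also asserts that a generic solution may be taken to
have a nonsingular cubic as its characteristic variety. That assertion is not
part of \cite[Theorem~3.1]{BC} and plays no role in its proof.
Proposition~\ref{prop:char} shows that it does not hold, since the cubic always
splits into linear factors over $\bbC$. For example, if $\phi w^{-1}$ is
diagonal with distinct entries, then the tableau consists of all matrices with
zero diagonal, and the cubic is $\xi_1\xi_2\xi_3$. In particular, the smooth
cubic with two circuits discussed in \cite[Remark~2.7]{BC} never occurs.
\end{Remark}

\begin{thebibliography}{9}

\bibitem{Acharya}
Acharya A., Stress of a spatially uniform dislocation density field,
\emph{J.~Elasticity} \textbf{137} (2019), 151--155, arXiv:1809.03567.

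\bibitem{BCGGG}
Bryant R.L., Chern S.S., Gardner R.B., Goldschmidt H.L., Griffiths P.A.,
Exterior differential systems, \emph{Mathematical Sciences Research Institute
Publications}, Vol.~18, Springer-Verlag, New York, 1991.

\bibitem{BC}
Bryant R.L., Clelland J.N., Flat metrics with a prescribed derived coframing,
\emph{SIGMA} \textbf{16} (2020), 004, 23~pages, arXiv:1908.01041.

\end{thebibliography}

\end{document}
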